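# Exact hysteresis laws for slow sweeping of pitchfork and period-doubling bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map swept down and up through a bifurcation at a small rate $\varepsilon$ traces a hysteresis loop. For supercritical pitchfork and period-doubling bifurcations in any finite dimension, we derive with proof every term of the loop area that exceeds the ordinary $O(\varepsilon)$ lag. For a pitchfork with drift, the area is $\varepsilon^{3/4}$ times a universal function, which we expand to all orders, plus two explicit logarithmic terms. For period-doubling in analytic maps the drift cancels, and the area is a positive constant plus explicit terms of orders $\varepsilon^{3/4}$ and $\varepsilon\log(1/\varepsilon)$. The two bifurcations therefore do not share a hysteresis law, contrary to a recent proposal. When a period-doubling is swept in steps, the parity of the number of iterations per step decides which law applies.

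## I. Introduction

A dissipative system with a slowly changing parameter stays close to the attractor that it would have if the parameter were frozen. At a bifurcation the relaxation time diverges, the system falls behind, and sweeps in opposite directions no longer retrace each other. The area between them is the simplest measure of this hysteresis.

For flows, Neishtadt [1] showed that an oscillatory loss of stability in an analytic system is delayed by an amount that does not vanish with the sweep rate $\varepsilon$. Berglund and Kunz [2] found that the loop area at a symmetric pitchfork differs from its limit by a term of order $\varepsilon^{3/4}$. The branch selected at a pitchfork with drift was determined for flows in [3] and for maps in [4,5]. Delayed period-doubling was observed in [6] and established for analytic maps by Baesens [7], Fruchard [8], and Fruchard and Schäfke [9]; their entry–exit relation gives the limiting escape point. Formal expansions for logistic sweeps that start at the bifurcation appear in [10,11].

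The most detailed prediction of the area that we know is due to Ezraty, Levin and Gat [12]. By matched asymptotics in a one-dimensional normal form, they obtained trajectories that depend on a shape parameter $s=\varepsilon^{1/4}w$, where $w$ measures the drift of the fixed point. Their area is

$$
A\sim\varepsilon^{3/4}\Big\{\tfrac23\big[\log\big(a\sqrt{\log a}\big)\big]^{3/4}+H_0\Big\},\qquad a=\frac1{2\pi s^2},\tag{1}
$$

with $H_0\approx0.8853$ obtained from a fit. They proposed this law for period-doubling as well.

Here we determine the area for general maps with an error $O(\varepsilon)$. With $L=\log(1/\varepsilon)$, the results take the form

$$
\begin{aligned}
A&=\alpha\varepsilon^{3/4}H(s)+A_1\varepsilon L+A_2\varepsilon\log L+O(\varepsilon)&&\text{(pitchfork)},\\
A&=A_0+2\alpha H_0\varepsilon^{3/4}+A_3\varepsilon L+O(\varepsilon)&&\text{(period-doubling)},
\end{aligned}
$$

and all coefficients are explicit. The first law proves the leading term of (1), identifies $H_0$ as an integral that lies between $1.2$ and $1.8$, and supplies all the missing singular terms. The second has $A_0>0$, so (1) fails for a uniform sweep through period-doubling. The value of $A_0$ follows from the known entry–exit relation; to our knowledge the two corrections are new.

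Section II reduces the dynamics to a scalar recursion and bounds the error of its continuous-time approximation. Sections III A–C construct the trajectories, and section III D computes the areas. Section III E treats stepped sweeps and the logistic map, and explains why the simulations of [12] nevertheless agree with their theory.

## II. The effective dynamics

### A. The swept map

We consider

$$
x_{n+1}=F(x_n,r_n,h),\qquad r_{n+1}=r_n+h,\qquad h=\pm\varepsilon,\tag{2}
$$

where $F$ is smooth, $x$ has any finite dimension, and $r_n\in\varepsilon\mathbb Z$. The dependence on $h$ accommodates stroboscopic maps of swept flows and compositions of several steps. On an interval $r_{\min}\le r\le r_{\max}$ with $0$ in its interior, we assume the following of the frozen map $F(\cdot,r,0)$.

**(i)** It has a smooth branch of fixed points $u(r)$, with Jacobian $J(r)$, that is linearly stable for $r<0$. At $r=0$ a simple eigenvalue $\lambda(r)$ equals $\pm1$, and the others lie inside the unit circle. The unit of $r$ is chosen so that $\ell=\log|\lambda|$ has $\ell'(0)=1$.

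**(ii)** For $r>0$ there are smooth branches $p_\pm(r)=u(r)\pm v\sqrt r+O(r)$, where $v\neq0$ is an eigenvector for $\lambda(0)$. If $\lambda(0)=1$ they are linearly stable fixed points, and we set $m=1$. If $\lambda(0)=-1$ they form a linearly stable 2-cycle, and we set $m=2$.

Let $v(r)$ and $v^*(r)$ be smooth right and left eigenvectors for $\lambda(r)$, with $v(0)=v$ and $v^*v=1$. Define the drift vector

$$
b(r)=u'(r)-\partial_hF(u(r),r,0).
$$

For $m=1$ we put $w=-v^*b(0)$, assume $w\ne0$, and label the branches so that $w>0$. For $m=2$ we put $w=0$.

The measured quantity is a smooth scalar function $X(x)$. Three more coefficients are read off the frozen map:

$$
X(p_\pm)-X(u)=\pm\alpha\sqrt r+\beta r+O(r^{3/2}),\qquad
\mu_\pm=1-2mr(1\pm\gamma\sqrt r)+O(r^2).
$$

Here $\mu_\pm$ is the critical multiplier of the $m$-th iterate at $p_\pm$. For $m=2$ the two multipliers coincide, so $\gamma=0$; in this case we assume $\alpha\ne0$ and label the branches so that $\alpha>0$.

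A cycle starts near $p_+(r_{\max})$, runs down to $r_{\min}$, and returns to $r_{\max}$, with turning points rounded to the grid. Its area is

$$
A=\varepsilon\sum_r\big[X^\downarrow(r)-X^\uparrow(r)\big]\quad(m=1),\qquad
A=\varepsilon\sum_r\big[W^\downarrow(r)-W^\uparrow(r)\big]\quad(m=2).
$$

Here $W^{\downarrow},W^{\uparrow}$ are the values of $|X(x_{n+1})-X(x_n)|$ on the two sweeps, so that both lobes of a period-doubling loop are counted. The frozen width is $W(r)=|X(p_+)-X(p_-)|$ for $r>0$, and zero otherwise.

Below, $C,c>0$ and $\theta\in(0,1)$ denote constants independent of $\varepsilon$ and $n$. We use a standard tracking property.

**(T)** On a compact interval where a branch is linearly stable, a trajectory that starts close enough to it is within $C(\varepsilon+\theta^n)$ of it after $n$ steps. Along $u$, it is within $C(\varepsilon^2+\theta^n)$ of $u-h(I-J)^{-1}b$.

Indeed, these curves solve (2) up to $O(\varepsilon)$ and $O(\varepsilon^2)$ respectively, and the frozen map contracts in a norm that depends smoothly on $r$.

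### B. The normal form

Let $\hat F$ be the map that performs $m$ steps of (2), and let $\hat b=mu'-\partial_h\hat F$ be its drift vector. For $m=2$ we have $\hat F=F(F(x,r,h),r+h,h)$. Since $\partial_rF=(I-J)u'$ on the branch,

$$
\hat b=2u'-\partial_rF-(I+J)\partial_hF=(I+J)\,b.\tag{3}
$$

At a period-doubling point $v^*(I+J)=0$. Thus $-v^*\hat b(0)=mw$ in both cases. This cancellation is lost if the parameter is held fixed between the two steps, as in [12].

By the center manifold theorem [13], the frozen $\hat F$ has a local invariant manifold $x=u(r)+\xi v+\sigma(\xi,r)$, with $v^*\sigma=0$, of any prescribed finite smoothness. It contains every orbit that stays near the bifurcation point in backward time.

On this manifold the map is $\xi\mapsto\xi+m\xi k(\xi,r)$, with $k(0,0)=0$ and $\partial_rk(0,0)=1$. The zero set of $k$ is a graph $r=G(\xi)$, and (ii) gives $G=\xi^2+O(\xi^3)$. In the coordinate $y=\operatorname{sign}(\xi)\sqrt{G(\xi)}$ the fixed points are exactly $0$ and $\pm\sqrt r$. The map is therefore $y\mapsto y+mf(y,r)$, where

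$$
f=y(r-y^2)\,g(y,r),\qquad g=1+\gamma y+O(y^2+|r|).
$$

Let $\zeta\in\ker v^*(0)$ be the displacement of a swept trajectory from the manifold. In an adapted norm, $|\zeta_{n+m}|\le\theta|\zeta_n|+C\varepsilon$. By (T), $\zeta=O(\varepsilon)$ when the trajectory enters a fixed neighborhood of the bifurcation point, and this persists while it remains there. Because the Jacobian at the bifurcation is block diagonal, $\zeta$ changes the increment of $y$ by $O(\varepsilon(|y|+|r|+\varepsilon))$. The sweep adds $-hv^*\hat b(0)$, with an error of the same order. Hence

$$
y_{n+m}=y_n+m\big[f(y_n,r_n)+hw\big]+O\big(\varepsilon(|y_n|+|r_n|+\varepsilon)\big).\tag{4}
$$

The observable is

$$
X(x_n)=X(u(r_n))+\varphi(y_n,r_n)+O(\varepsilon),\qquad \partial_y\varphi=\alpha+2\beta y+O(y^2+|r|).\tag{5}
$$

### C. Continuous-time approximation and its error

We work on $|r|\le\delta$ and write

$$
t=r/\sqrt\varepsilon,\qquad\langle t\rangle=1+|t|,\qquad \rho=|r|+\sqrt\varepsilon=\sqrt\varepsilon\,\langle t\rangle,\qquad T=\delta/\sqrt\varepsilon .
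$$

For a trial sequence $\tilde y_n$, with $n$ running in steps of $m$ from $n_0$, define the defect and the error by

$$
d_n=\tilde y_n+m[f(\tilde y_n,r_n)+hw]-\tilde y_{n+m},\qquad\Delta_n=y_n-\tilde y_n .
$$

**Lemma 1.** *Suppose, with constants independent of $\delta$, that*

$$
\tilde y_n=O(\sqrt{\rho_n}),\qquad 3\tilde y_n^2-r_n\ge c|r_n|,\qquad d_n=O(\rho_n^2),\qquad\Delta_{n_0}=O(\rho_{n_0}).
$$

*If $\delta$ and then $\varepsilon$ are small enough, then with $K_{jn}=e^{-c'(\rho_j+\rho_n)(n-j)}$ for some $c'>0$,*

$$
|\Delta_n|\le C|\Delta_{n_0}|K_{n_0n}+C\sum_{n_0\le j<n}\big(|d_j|+\varepsilon\sqrt{\rho_j}\big)K_{jn},\tag{6}
$$

$$
\sum_n|\Delta_n|\le C+C\sum_n|d_n|/\rho_n.\tag{7}
$$

*Proof.* Assume inductively that $|\Delta_j|\le C_1\rho_j$ for $j<n$. By (4) and the mean value theorem,

$$
\Delta_{j+m}=(1-mk_j)\Delta_j+d_j+O(\varepsilon\sqrt{\rho_j}),\qquad k_j=3\tilde y_j^2-r_j+O(\rho_j^{3/2}).
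$$

For small $\delta$ we have $mk_j<1/2$ and $k_j\ge\frac c2(|r_j|-\sqrt\varepsilon)$.

Put $\eta=|t_n-t_j|$. The integral of $|t|$ between $t_j$ and $t_n$ is at least $\frac14\eta(|t_j|+|t_n|)$. Since $\eta\le|t_j|+|t_n|$, the integral of $|t|-1$ is at least $\frac18\eta(\langle t_j\rangle+\langle t_n\rangle)-C$. The product of the factors $1-mk_i$ between $j$ and $n$ is therefore at most $CK_{jn}$, which gives (6).

The inequality $\rho_j\le\rho_n[1+\rho_n(n-j)]$ implies $\rho_{n_0}K_{n_0n}\le C\rho_n$ and $\sum_j\rho_j^\kappa K_{jn}\le C\rho_n^{\kappa-1}$ for each fixed $\kappa\ge0$. So (6) gives $|\Delta_n|\le C\rho_n$ with $C$ independent of $C_1$, closing the induction. Finally, (7) follows from $\sum_nK_{jn}\le C/\rho_j$ and $\sum_j\varepsilon/\sqrt{\rho_j}=O(1)$. ∎

Our main trial sequences have the form

$$
\tilde y=\varepsilon^{1/4}Y(t)+\sqrt\varepsilon\,B(t),\qquad \pm Y'=Y(t-Y^2),
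$$

where $\pm$ is the sign of $h$, $Y=O(\langle t\rangle^{1/2})$, $B=O(\langle t\rangle^{-1})$ and $B'=O(\langle t\rangle^{-2})$. For these,

$$
\tilde y(r-\tilde y^2)=\pm\varepsilon^{3/4}Y'+\varepsilon(t-3Y^2)B+O(\varepsilon^{5/4}),\qquad g=1+\gamma\varepsilon^{1/4}Y+O(\rho).
$$

Expanding the increment of $\tilde y$, we obtain

$$
\frac dm=\varepsilon\big[(t-3Y^2)B\pm(w+\gamma YY')\big]+O\Big(\frac{\varepsilon}{\langle t\rangle^{2}}+\varepsilon\sqrt\rho+\varepsilon^{5/4}\big(\langle t\rangle|Y'|+|Y''|\big)\Big),\tag{8}
$$

where $|Y''|$ is maximized over one step.

## III. The adiabatic trajectories

### A. Adiabatic upsweep through a pitchfork

Let $m=1$ and $r_n=\varepsilon n$. With $s=\varepsilon^{1/4}w$ and $a=1/(2\pi s^2)$, define

$$
E(t)=2\int_0^te^{\sigma^2}d\sigma,\qquad U(t)=\frac{e^{t^2/2}}{\sqrt{a+E(t)}},\qquad M(t)=e^{t^2/2}\int_t^\infty e^{-\sigma^2/2}d\sigma
$$

for $t\ge0$, and set $U=0$ for $t<0$. The function $U$ is the Bernoulli solution used in [12]. The function $M$ satisfies $M'=tM-1$, $M(0)=\sqrt{\pi/2}$ and $M=1/t+O(t^{-3})$. Define $\tau_1$ by $E(\tau_1)=3a$, so that $\tau_1^2\sim L/2$. We treat three intervals in turn.

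*Approach, $-T\le t\le0$.* Take $\tilde y=\sqrt\varepsilon\,wM(-t)$, which is $O(\varepsilon/\rho)$. Its increment is $r\tilde y+\varepsilon w+O(\varepsilon^{3/2})$, and $f(\tilde y,r)=r\tilde y+O(\varepsilon\rho)$. Hence $d=O(\varepsilon\rho)$. By (T), the initial error is $O(\varepsilon)$. Lemma 1 gives $\sum|\Delta_n|=O(1)$ and

$$
y_0=w\sqrt{\pi\varepsilon/2}+O(\varepsilon^{3/4}).\tag{9}
$$

*Escape, from $t=0$ to the first grid point beyond $\tau_1$.* Put

$$
z_n=y_n+\sqrt\varepsilon\,wM(t_n),\qquad \tilde z_n=\varepsilon^{1/4}U(t_n).
$$

By (9), $z_0/\tilde z_0=1+O(\varepsilon^{1/4})$. On this interval $U$ is comparable to $a^{-1/2}e^{t^2/2}$, and $c\sqrt\varepsilon\le\tilde z\le C\sqrt\rho$. The shift by $M$ removes the term $\varepsilon w$ from (4). As long as $\frac12\le z_n/\tilde z_n\le2$, we get

$$
z_{n+1}=z_n\big[1+r_n-z_n^2+O(\nu_n)\big],\qquad\nu_n=\rho_n\tilde z_n+\rho_n^2 .
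$$

Thus $\omega=z^{-2}$ obeys

$$
\omega_{n+1}=e^{-2r_n}(\omega_n+2)\big(1+O(\nu_n)\big).
$$

The explicit function $\tilde z^{-2}=\varepsilon^{-1/2}e^{-t^2}(a+E)$ obeys the same relation, with $O(\rho_n^2)$ in place of $O(\nu_n)$. Adding 2 to two positive numbers does not increase the distance between their logarithms, so

$$
|\log(z_n/\tilde z_n)|\le C\Big(\varepsilon^{1/4}+\sum_{0\le j<n}\nu_j\Big)\le C(\varepsilon^{1/4}+\tilde z_n).
$$

In the last step we used $\int_0^t\langle\sigma\rangle e^{\sigma^2/2}d\sigma\le Ce^{t^2/2}$ and $\sum\rho_j^2=O(\sqrt\varepsilon\,\tau_1^3)$.

The right-hand side tends to zero, so the assumed bound on $z_n/\tilde z_n$ persists. It follows that $z_n-\tilde z_n=O(\rho_n)$ and

$$
\sum|z_n-\tilde z_n|\le C+C\int_0^{\tau_1}(U+U^2)\,dt=O(1),
$$

because $\int_0^{\tau_1}U^2dt=\log2$ and $\int_0^{\tau_1}U\,dt=O(\tau_1^{-1/2})$.

*Saturation, $\tau_1\le t\le T$.* Take $Y=U$ and $B=(2w+\gamma)/(4t)$. Put $\chi=a/E\le1/3$ and $U_0^2=e^{t^2}/E$. Then $U^2=U_0^2/(1+\chi)$ and $\chi'=-2U_0^2\chi$. The expansion $U_0^2=t-1/(2t)+\cdots$ may be differentiated termwise, so $U^2\ge t/2$ and

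$$
U^2=t+O(t^{-1}+t\chi),\qquad UU'=\tfrac12+O(t^{-2}+t^2\chi),\qquad U''=O(t^{-3/2}+t^{5/2}\chi).
$$

Our choice of $B$ cancels the constant part of the bracket in (8), leaving

$$
d=O(\varepsilon t^{-2}+\varepsilon\sqrt\rho+\varepsilon t^2\chi).
$$

The initial error is $O(\rho)$ by the preceding step, so Lemma 1 applies. Since $t\chi\le-\chi'$, we have $\sum|d_n|/\rho_n=O(1)$, and hence $\sum|\Delta_n|=O(1)$.

Collecting the three intervals, we have $\sum_{|r_n|\le\delta}|y_n-\tilde y_\uparrow|=O(1)$, where

$$
\tilde y_\uparrow=\varepsilon^{1/4}U+\sqrt\varepsilon\,B_\uparrow,\qquad
B_\uparrow=\begin{cases}wM(-t),&t<0,\\-wM(t),&0\le t<\tau_1,\\(2w+\gamma)/(4t),&t\ge\tau_1.\end{cases}\tag{10}
$$

In particular, the error is $O(\varepsilon)$ at some step with $\delta/2\le r\le\delta$. From that step on, (T) keeps the trajectory within $O(\varepsilon)$ of $p_+$.

### B. Adiabatic downsweep

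The downsweep can be treated for both bifurcations at once. Take for $Y$ the downsweep solution of [12],

$$
D(t)=e^{-t^2/2}\Big(2\int_t^\infty e^{-\sigma^2}d\sigma\Big)^{-1/2}.
$$

It satisfies $D^2>t_+=\max(t,0)$ and has Gaussian decay as $t\to-\infty$. As $t\to+\infty$, it has the differentiable expansion $D=\sqrt t\,(1+1/(4t^2)+\cdots)$. Let $B_\downarrow$ be a smooth function with

$$
B_\downarrow=-\frac{2w+\gamma}{4t}\quad(t\ge1),\qquad B_\downarrow=\frac wt\quad(t\le-1).
$$

The bracket in (8) is then $O(\langle t\rangle^{-2})$, so $d=O(\varepsilon\langle t\rangle^{-2}+\varepsilon\sqrt\rho)$. Also $3\tilde y^2-r\ge|r|$, and the initial error is $O(\varepsilon)$ by (T). Lemma 1 gives

$$
\sum_{|r_n|\le\delta}|y_n-\tilde y_\downarrow|=O(1),\qquad\tilde y_\downarrow=\varepsilon^{1/4}D+\sqrt\varepsilon\,B_\downarrow.\tag{11}
$$

For $m=2$ we take $B_\downarrow=0$, and (11) holds for the iterates of one parity. The same argument with $Y=-D$ covers the other parity. As before, (T) takes over at some step with $-\delta\le r\le-\delta/2$.

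### C. Adiabatic upsweep through period-doubling

For $m=2$ the constant term in (4) is absent, and the escape is decided by an exponentially small displacement. To follow it we make four further assumptions.

**(iii)** The function $\Phi(r)=\int_{r_{\min}}^r\ell$ has a zero $r_*\in(0,r_{\max})$. On $[r_{\min},r_*]$, the eigenvalue $\lambda$ is negative, simple and of strictly largest modulus, and $\ell$ has the sign of $r$.

**(iv)** On the closed complex $R$-neighborhood of $[r_{\min},r_*]$, $u$ is holomorphic, $F$ is holomorphic near $(u(r),r,0)$, and $\|(I-J)^{-1}\|\le N$. Moreover, $|\Phi(0)|<R/(1+eN)$.

**(v)** At $r=r_*$, every nonconstant frozen orbit that tends to $u$ in backward time tends to the 2-cycle in forward time.

**(vi)** $v^*b\ne0$ at $r_{\min}$.

If $F$ is analytic, (iii)–(v) hold automatically for small $|r_{\min}|$. Indeed, $r_*\sim|r_{\min}|$, $\Phi(0)=O(r_{\min}^2)$, and $I-J(0)$ is invertible. An orbit as in (v) lies on the center manifold, where $|y|$ increases to $\sqrt{r_*}$. Condition (vi) is generic.

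Fix $|\Phi(0)|<\kappa'<\kappa<R/(1+eN)$. Appendix B constructs, on a fixed neighborhood of $[r_{\min},r_*]$, a real curve $u_\varepsilon$ with

$$
u_\varepsilon=u-\varepsilon(I-J)^{-1}b+O(\varepsilon^2),\qquad|F(u_\varepsilon(r),r,\varepsilon)-u_\varepsilon(r+\varepsilon)|\le e^{-\kappa/\varepsilon}.\tag{12}
$$

Count $n$ from the lower turning point, and write

$$
z_n=x_n-u_\varepsilon(r_n)=\xi_nv(r_n)+\zeta_n,\qquad v^*(r_n)\zeta_n=0 .
$$

By (T), the downsweep arrives with a lag opposite to that in (12). Thus $z_0=2\varepsilon(I-J)^{-1}b+O(\varepsilon^2)$. By (vi), $|\xi_0|$ is comparable to $\varepsilon$, and the ratio $\pi_n=\|\zeta_n\|/|\xi_n|$ is initially bounded.

While $e^{-\kappa'/\varepsilon}\le|\xi_n|\le\eta$, with $\eta$ a small constant, (12) gives

$$
z_{n+1}=J(r_n)z_n+O\big((\varepsilon+|z_n|)|z_n|\big).
$$

By (iii) we can choose norms, smooth in $r$, in which $\|J\|\le\theta|\lambda|$ on $\ker v^*$. As long as $\pi_n\le\pi_0+1$,

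$$
\pi_{n+1}\le\theta\pi_n+O(\varepsilon+|\xi_n|),\qquad\log|\xi_{n+1}/\xi_n|=\ell(r_n)+O(\varepsilon+|\xi_n|).
$$

For small $\eta$ the first relation preserves the bound on $\pi_n$. Summing the second gives

$$
\log|\xi_n|=-L+\Phi(r_n)/\varepsilon+O\Big(1+\sum_{j<n}|\xi_j|\Big).\tag{13}
$$

The sum in (13) stays bounded. For $r\le r_*/2$ we have $\Phi(r)\le-c(r-r_{\min})$, so induction gives $|\xi_n|\le C\varepsilon e^{-cn}$. For $r\ge r_*/2$ we have $\ell\ge c$, so $|\xi_n|$ grows geometrically until it reaches $\eta$, and these terms sum to $O(\eta)$. Equation (13) also gives $|\xi_n|\ge c\varepsilon e^{-|\Phi(0)|/\varepsilon}$, which preserves the assumed lower bound.

Let $n_*$ be the first step with $|\xi_n|\ge\eta$. By (13), $\Phi(r_{n_*})=\varepsilon L+O(\varepsilon)$, that is,

$$
r_{n_*}=r_*+\frac{\varepsilon L}{\ell(r_*)}+O(\varepsilon).\tag{14}
$$

After step $n_*$, the trajectory reaches the tracking neighborhood of the 2-cycle in a bounded number of steps. Suppose not, along some sequence $\varepsilon\to0$. On a subsequence, the points $x_{n_*+j}$ converge for each $j\in\mathbb Z$ to a frozen orbit at $r_*$. This orbit is nonconstant, because $|\xi_{n_*}|\ge\eta$, and it tends to $u(r_*)$ as $j\to-\infty$, because of the geometric growth. By (v) it enters the tracking neighborhood at a finite $j$. So do the approximating trajectories, which is a contradiction.

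In summary,

$$
\sum_{n\le n_*}|x_n-u(r_n)|=O(1),\qquad\sum_{n>n_*}\operatorname{dist}\big(x_n,\{p_\pm(r_n)\}\big)=O(1).\tag{15}
$$

Equation (14) thus locates the jump to within a bounded number of iterations.

### D. The hysteresis loop

Define

$$
H(s)=\int_{-\infty}^\infty(D-U)\,dt,\qquad H_0=\int_{-\infty}^\infty\big(D-\sqrt{t_+}\big)\,dt.\tag{16}
$$

Consider first the pitchfork. The region $|r|>\delta$ contributes $O(\varepsilon)$ to $A$. Inside, (5), (10) and (11) allow us to replace the trajectories by $\tilde y_\downarrow$ and $\tilde y_\uparrow$ at a cost $O(\varepsilon)$. These functions have uniformly bounded variation, so replacing sums by integrals also costs $O(\varepsilon)$. Hence

$$
A=\int_{-\delta}^\delta\Big[\alpha(\tilde y_\downarrow-\tilde y_\uparrow)+\beta(\tilde y_\downarrow^2-\tilde y_\uparrow^2)+O\big(\rho|\tilde y_\downarrow-\tilde y_\uparrow|\big)\Big]dr+O(\varepsilon).
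$$

The third term contributes $O((\varepsilon L)^{5/4})$ from $|t|\le2\tau_1$. Elsewhere $\tilde y_\downarrow-\tilde y_\uparrow=O(\varepsilon\rho^{-3/2})$, so its total contribution is $O(\varepsilon)$.

For the first term, $\varepsilon^{3/4}\int_{-T}^T(D-U)\,dt=\varepsilon^{3/4}H+O(\varepsilon)$, and

$$
\int_{-T}^TB_\downarrow\,dt=-\frac{6w+\gamma}4\log T+O(1),\qquad\int_{-T}^TB_\uparrow\,dt=\frac{6w+\gamma}4\log\frac T{\tau_1}+O(1).
$$

For the second term, $\tilde y^2=\sqrt\varepsilon\,Y^2+O(\varepsilon/\sqrt\rho)$. Both $D^2$ and $U^2$ are logarithmic derivatives, which gives

$$
\int_{-T}^TD^2dt=\tfrac12(T^2+\log T)+O(1),\qquad\int_0^TU^2dt=\tfrac12(T^2-\log T-\log a)+O(1).
$$

Up to bounded terms, $\log T=\log a=L/2$ and $\log\tau_1=\frac12\log L$. Combining these results with the expansion of $H$ in appendix A, we obtain the first law.

**Theorem 1.** *For a pitchfork satisfying (i), (ii) and $w\neq0$,*

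$$
A=\alpha\varepsilon^{3/4}H(s)+\frac34\beta\,\varepsilon L-\frac{\alpha(6w+\gamma)}4\,\varepsilon\Big(L-\frac12\log L\Big)+O(\varepsilon).\tag{17}
$$

*If $\tau$ is defined by $E(\tau)=1/(8\pi s^2)$, then $H$ has an expansion to all orders in $1/\tau$, which begins*

$$
H=\frac23\tau^{3/2}+H_0+\frac12\tau^{-1/2}+\Big(\frac9{80}-\frac{\pi^2}{24}\Big)\tau^{-5/2}+O(\tau^{-9/2}).\tag{18}
$$

To compare with (1), note that $\tau^2=\log(a\sqrt{\log a})-\log4+o(1)$. Therefore

$$
H-\tfrac23\big[\log(a\sqrt{\log a})\big]^{3/4}=H_0-\big(\log2-\tfrac12+o(1)\big)(\log a)^{-1/4}.
$$

Appendix A shows that $1.2<H_0<1.8$, so the fitted value $0.8853$ is not the limiting constant. The difference between (17) and the leading term of (1) approaches its limit extremely slowly, which makes such a fit unreliable.

Consider next period-doubling. Put $\psi(y,r)=\varphi(y,r)-\varphi(-y,r)$, so that $\partial_y\psi=2\alpha+O(y^2+|r|)$. On $|r|\le\delta$ we have $W=\psi(\varepsilon^{1/4}\sqrt{t_+},r)$. By (5) and (11), $W^\downarrow$ differs from $\psi(\varepsilon^{1/4}D,r)$ by terms whose absolute values sum to $O(1)$. Since $\varepsilon^{1/4}(D-\sqrt{t_+})=O(\varepsilon\rho^{-3/2})$, the correction to $\partial_y\psi$ contributes only $O(\varepsilon)$. Together with (T) and (15), this gives

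$$
\varepsilon\sum W^\downarrow=\int_0^{r_{\max}}W\,dr+2\alpha H_0\varepsilon^{3/4}+O(\varepsilon),\qquad
\varepsilon\sum W^\uparrow=\int_{r_{n_*}}^{r_{\max}}W\,dr+O(\varepsilon).
$$

Subtracting and using (14), we obtain the second law.

**Theorem 2.** *For a period-doubling satisfying (i)–(vi), with $\alpha>0$,*

$$
A=\int_0^{r_*}W(r)\,dr+2\alpha H_0\,\varepsilon^{3/4}+\frac{W(r_*)}{\ell(r_*)}\,\varepsilon L+O(\varepsilon).\tag{19}
$$

The shape parameter does not appear in (19). Instead, the loop depends on where the sweep was reversed: for small $|r_{\min}|$, its limiting area is asymptotic to $\frac43\alpha|r_{\min}|^{3/2}$.

### E. Stepped sweeps and the logistic map

Let $F$ be independent of $h$ and undergo period-doubling, with $v^*u'(0)\ne0$ and $\alpha\neq0$. Suppose the parameter increments are $hc_n$, where $c_n$ has period $q$ and mean one, and record every $q$-th iterate. Holding the parameter for $q$ iterations corresponds to $c=(0,\dots,0,q)$. In the definition of $A$, each recorded point now has weight $q\varepsilon$.

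The $q$-step map again has the form (2), with step $qh$. Linearizing about $u$ gives its drift vector,

$$
b_q=\frac1q\sum_{j=0}^{q-1}c_jJ^{q-1-j}u'.
$$

Its critical multiplier is $\lambda^q$. It therefore undergoes a pitchfork bifurcation with $\gamma=0$ if $q$ is even, and period-doubling if $q$ is odd.

Normalizing as in (i) multiplies $r,\varepsilon,\alpha,\beta,w,A$ by $q,q^2,q^{-1/2},q^{-1},q^{-1/2},q$ respectively. This leaves $s$ unchanged, and preserves (17) and (19) up to $O(\varepsilon)$. For odd $q$, condition (vi) holds at small $r_{\min}\ne0$, because $\sum_jc_j\lambda^{q-1-j}$ is a nonzero polynomial in $\lambda$. We conclude the following.

**Corollary.** *If $q$ is even, the area of the recorded lobe is given by (17), with $\gamma=0$ and*

$$
w=|v^*u'(0)|\,\Big|\frac1q\sum_{j=0}^{q-1}(-1)^jc_j\Big|,
$$

*provided this number is nonzero. If $q$ is odd, $F$ is analytic and $|r_{\min}|$ is small enough, the area is given by (19).*

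Thus the loop vanishes as $\varepsilon\to0$ when the parameter is held for two iterations, but not when it is held for one or three.

For the logistic map $F=(3+r)x(1-x)$ and $X=\pm x$, we have

$$
u=\frac{2+r}{3+r},\qquad\lambda=-(1+r),\qquad W=\frac{\sqrt{r(4+r)}}{3+r},\qquad\alpha=\frac13 .
$$

The point $r_*>0$ solves $\Omega(r_*)=\Omega(r_{\min})$, where $\Omega(r)=(1+r)\log(1+r)-r$. Theorem 2 applies throughout the stability range of the 2-cycle, that is, whenever $-1<r_{\min}<0$ and $r_*<r_{\max}<\sqrt6-2$. Conditions (iii) and (vi) are immediate.

For (iv), comparison of $\Omega$ with $r^2/2$ gives $|r_{\min}|\le r_*<0.45$ and $|\Phi(0)|<0.102$. With $R=3/4$ we have $|1-\lambda|\ge0.8$. We may thus take $N=5/4$, and $R/(1+eN)>0.17$.

For (v), $F^2$ maps $(1-u,u)$ into itself. There it is unimodal, has negative Schwarzian derivative, and has a single fixed point, which is stable. By the Allwright–Singer theorem [14], such a fixed point attracts the whole interval.

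The uniformly swept logistic map therefore has

$$
A=\int_0^{r_*}\frac{\sqrt{r(4+r)}}{3+r}\,dr+\frac23H_0\varepsilon^{3/4}+\frac{\sqrt{r_*(4+r_*)}}{(3+r_*)\log(1+r_*)}\,\varepsilon L+O(\varepsilon).
$$

If instead the parameter is held for an even number of iterations, we take $X=-x$ and find $w=1/3$ and $\beta=1/6$. The recorded lobe has

$$
A=\frac13\varepsilon^{3/4}H\big(\varepsilon^{1/4}/3\big)-\frac1{24}\varepsilon L+\frac1{12}\varepsilon\log L+O(\varepsilon).
$$

The simulations in [12] sweep the frozen second iterate, which is the case $q=2$. Our normalized drift $w/\sqrt2=1/\sqrt{18}$ is exactly the value found there. Those trajectories describe this stepped protocol, but do not approximate the uniformly swept logistic map.

## IV. Discussion and conclusions

We have determined the complete singular part of the hysteresis area at both bifurcations. The remainder cannot be removed by a local theory. By (T), each parameter interval away from the bifurcation generically adds a term of order $\varepsilon$ that depends on the map in that interval.

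The downsweep is common to both bifurcations and gives the same constant $H_0$. The upsweeps differ. At a pitchfork, successive kicks from the moving fixed point add up and trigger an early escape. At a period-doubling, the deviation changes sign at each step and the kicks cancel, unless the sweep itself has an alternating component.

Theorem 2 uses analyticity and a bound on the depth of the sweep. In general, complex singularities limit the delay [1,9], and we have not treated sweeps that reach this limit. We have also excluded pitchforks with $w=0$, and noise. The displacement in (13) becomes as small as $\varepsilon e^{-|\Phi(0)|/\varepsilon}$, so a test of (19) needs noise and rounding errors well below that level.

## Appendix A: Expansion of the universal area

With $U_0=e^{t^2/2}/\sqrt E$ and $P(x)=(1+e^{-x})^{-1/2}$, we have $U=U_0\,P(\log E-\log a)$. For real $\Lambda$, let $t$ solve $E(t)=e^\Lambda$, and define

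$$
Q(\Lambda)=\frac23t^{3/2}+\int_t^\infty\big(\sqrt\sigma-U_0(\sigma)\big)d\sigma=\int_0^tU_0\,d\sigma+\int_0^\infty\big(\sqrt\sigma-U_0\big)d\sigma .
$$

Write $1-P$ as an integral of $P'$ in $\int_0^\infty(U_0-U)\,dt$, and exchange the integrations. This gives the exact formula

$$
H=H_0+\int_{-\infty}^\infty Q(\log a+x)\,P'(x)\,dx .
$$

The probability density $P'$ has exponential tails. The substitution $e^{-x}\to x$ turns its generating function into a beta integral:

$$
\int e^{zx}P'(x)\,dx=\frac{\Gamma(1-z)\,\Gamma(\frac12+z)}{\sqrt\pi},\qquad-\tfrac12<z<1 .
$$

Its mean is $-\log4$ and its variance is $2\pi^2/3$. Denote its central moments by $\mathsf m_k$.

The expansion $E\sim t^{-1}e^{t^2}\big(1+\frac1{2t^2}+\frac3{4t^4}+\cdots\big)$ and the identity $d\Lambda/dt=2U_0^2$ give

$$
Q=\tfrac23t^{3/2}+\tfrac12t^{-1/2}+\tfrac9{80}t^{-5/2}+O(t^{-9/2}),\qquad Q''=-\tfrac18t^{-5/2}+O(t^{-9/2}),
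$$

and in general $Q^{(k)}=O(t^{3/2-2k})$.

We expand $Q$ about $\Lambda_0=\log(a/4)$, where $t=\tau$, on the range $|x|\le\Lambda_0/2$. The remaining range contributes an amount exponentially small in $\Lambda_0$, because $Q$ is bounded at $-\infty$ and grows like a power at $+\infty$. For every $K$, Taylor's theorem gives

$$
H=H_0+\sum_{k=0}^K\frac{\mathsf m_k}{k!}Q^{(k)}(\Lambda_0)+O\big(\tau^{-1/2-2K}\big).
$$

The case $K=2$ is (18).

To bound $H_0$, we use the inequality [15, 7.1.13]. It states that for $t\ge0$, $D^2$ lies between the values of $\frac12(t+\sqrt{t^2+4c})$ at $c=1/\pi$ and $c=1/2$. The area between the square root of this function and $\sqrt t$ is

$$
\int_0^\infty\min(Y^2,c/Y^2)\,dY=\tfrac43c^{3/4}.
$$

For $t\le0$, the quantity $2\int_t^\infty e^{-\sigma^2}d\sigma$ lies between $\sqrt\pi$ and $2\sqrt\pi$. Therefore

$$
1.2<\tfrac43\pi^{-3/4}+\tfrac12\pi^{1/4}\le H_0\le\tfrac43\,2^{-3/4}+2^{-1/2}\pi^{1/4}<1.8 .
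$$

## Appendix B: The adiabatic curve

We use the iteration scheme of Neishtadt [1], whose counterpart for maps is in [7], and keep track of the constant. For a curve $u_j$, define

$$
\mathcal D_j(r)=F(u_j(r),r,\varepsilon)-u_j(r+\varepsilon).
$$

Start from $u_0=u$, for which $\mathcal D_0=O(\varepsilon)$. Set $u_{j+1}=u_j+\chi_j$, with $\chi_j=(I-J)^{-1}\mathcal D_j$. As long as $u_j-u=O(\varepsilon)$,

$$
\mathcal D_{j+1}(r)=\chi_j(r)-\chi_j(r+\varepsilon)+O(\varepsilon\|\chi_j\|),
$$

where norms are suprema over the current complex neighborhood.

Reduce the radius of this neighborhood by $(1+eN)\varepsilon$. Cauchy's estimate bounds $\chi_j'$ on the segment $[r,r+\varepsilon]$ by $\|\chi_j\|/(eN\varepsilon)$. Hence

$$
\|\mathcal D_{j+1}\|\le\big(e^{-1}+O(\varepsilon)\big)\|\mathcal D_j\| .
$$

The corrections form a geometric series, so $u_j-u=O(\varepsilon)$ persists.

Choose $R'>0$ with $(R-R')/(1+eN)>\kappa$, and stop when the radius reaches $R'$. This takes $(R-R')/((1+eN)\varepsilon)-O(1)$ steps. The resulting curve $u_\varepsilon$ is real for real $r$, and its defect is at most $e^{-\kappa/\varepsilon}$ for small $\varepsilon$.

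Finally, Cauchy's estimate gives $(u_\varepsilon-u)'=O(\varepsilon)$ on the $R'/2$-neighborhood. Expanding the defect there yields $(J-I)(u_\varepsilon-u)=\varepsilon b+O(\varepsilon^2)$, which completes the proof of (12).
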